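\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\wrr}{\mathbin{\mathrm{wr}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theo}{Theorem}
\newtheorem{coroll}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The structure of finite permutation groups\\ of bounded relational complexity}
\author{Claude}
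\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our subject is the classification of the finite homogeneous relational structures or, equivalently, of the finite permutation groups of given relational complexity. Let $G$ be a permutation group on a finite set $\Omega$. Two tuples of the same length are \emph{$k$-subtuple complete} if any $k$ or fewer entries of the first can be mapped to the corresponding entries of the second by an element of $G$. The \emph{relational complexity} $\RC(G,\Omega)$ is the least $k\ge2$ for which any two such tuples lie in the same $G$-orbit. A relational structure is \emph{homogeneous} if every isomorphism between induced substructures extends to an automorphism. We have $\RC(G,\Omega)\le k$ precisely when $G$ is the automorphism group of a homogeneous structure on $\Omega$ of arity at most $k$ \cite[\S1.1]{GLS}.

Gill, Liebeck and Spiga \cite{GLS} completed the proof of Cherlin's conjecture, which lists the primitive groups with $\RC(G,\Omega)=2$. In \cite[\S1.4]{GLS} they describe the larger goal: for all $k$ and $\ell$, to classify the finite homogeneous structures with at most $\ell$ relations of arity at most $k$. Lachlan's theory shows that each such classification consists of finitely many infinite families and finitely many sporadic structures. As far as we know, no explicit bound on the size of the sporadic structures has been given. Moreover the theory does not apply when the number of relations is unbounded, as it is in Cherlin's conjecture. We deal with both points, for every $k$, and assuming neither primitivity nor transitivity.

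The infinite families come from \emph{dimensions}. Roughly, a dimension of size $m$ is a collection of $m$-element sets which coordinatize the structure and whose elements can be permuted freely. Decreasing $m$ is called \emph{shrinking}, and increasing it is called \emph{stretching}. Exact definitions are in \S\ref{s: dim}. The \emph{type} of a tuple is its isomorphism type.

\begin{theo}\label{t: explicit}
There is an absolute constant $c$ such that the following holds. Let $\cR$ be a finite homogeneous structure of arity at most $k$, with $s\ge2$ types of $k$-tuples.
\begin{enumerate}
\item Every dimension of $\cR$ of size at least $s^c$ can be stretched to any larger size. The resulting structure is unique up to isomorphism, is homogeneous, and has the same types of $k$-tuples as $\cR$.
\item $\cR$ is obtained from a homogeneous substructure with at most $2^{s^c}$ vertices by at most $2^{s^c}$ stretchings of dimensions of size $s^c$.
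\end{enumerate}
\end{theo}

A structure with $\ell$ relations has $s\le k^k2^{\ell k^k}$, so Theorem~\ref{t: explicit} applies to all of the classifications above at once. It specifies $\cR$ by three things: a structure of bounded size, a bounded list of dimensions (each named by one of at most $2^{s^c}$ \emph{descriptions}, see \S\ref{s: dim}), and a list of integers. The first two give the family, and the third gives its parameters. In particular, \emph{a structure that lies in no infinite family has at most $2^{s^c}$ vertices}.

An exponential bound is the best one can have. The iterated wreath product of $s-1$ copies of $C_2$ has relational complexity $2$, degree $2^{s-1}$ and $s$ orbits on pairs, and it has no dimension at all.

Our second theorem places no restriction on the number of relations. It is thus a statement about every finite permutation group of relational complexity at most $k$. All logarithms are to base $2$.

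\begin{theo}\label{t: uniform}
There is an absolute constant $c$ such that the following holds. Let $\cR$ be a homogeneous structure of arity at most $k$ on $n$ vertices, and let $T$ be a composition factor of $\Aut(\cR)$. Then one of the following occurs:
\begin{enumerate}
\item $|T|\le n^c$;
\item $T$ is a classical group whose natural module has dimension at most $ck$, and $|T|\le n^{ck}$;
\item $T\cong\Alt(m)$ with $m<4k(\log n)^2$;
\item $T\cong\Alt(m)$ and $\cR$ has a dimension of size $m$, which can be shrunk or stretched to any size $m'\ge4k(\log n)^2$. The resulting structures are all homogeneous, and each is determined up to isomorphism by $m'$ and the smallest of them.
\end{enumerate}
\end{theo}

\begin{coroll}\label{c: reduction}
Every finite homogeneous structure of arity at most $k$ is obtained by a sequence of stretchings from a homogeneous substructure, on $n_0$ vertices say, whose automorphism group has the following property: each composition factor has order at most $n_0^{ck}$, or is alternating of degree at most $\lceil4k(\log n_0)^2\rceil$.
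\end{coroll}

Every regular action has relational complexity $2$, so case (1) of Theorem~\ref{t: uniform} cannot be dropped. The group $\mathrm{PGL}_d(q)$ acts on $1$-spaces with relational complexity at most $d+2$ \cite{FKR}, so case (2) is needed, and is sharp up to the value of $c$.

We do not list the sporadic structures, and we have not computed $c$. The proofs depend on the Classification of Finite Simple Groups.

The rest of this section contains the definitions, an account of earlier work, and three general lemmas. Classical composition factors are treated in \S\ref{s: classical} and alternating ones in \S\ref{s: alternating}. Stretchings are constructed in \S\ref{s: stretch}, the size of a structure without large dimensions is bounded in \S\ref{s: bound}, and the theorems are deduced in \S\ref{s: proofs}.

\subsection{Basics: dimensions}\label{s: dim}

Throughout, $k\ge2$, and all structures are finite and of arity at most $k$. Two tuples, possibly in different structures, have the same type if matching their entries defines an isomorphism of induced substructures. The type of a tuple is determined by the types of its subtuples of length at most $k$. In a homogeneous structure the types are the orbits of the automorphism group.

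We write $G_\Lambda$ and $G_{(\Lambda)}$ for the set-wise and point-wise stabilizers of a set $\Lambda$, and $G^\Lambda$ for the group induced on $\Lambda$. We put $[r]=\{1,\dots,r\}$. The letter $C$ denotes an absolute constant, not always the same one.

\begin{defn}\label{d: dim}
Let $\cR$ be a homogeneous structure on $\Omega$, and let $G=\Aut(\cR)$. A \emph{dimension of size $m$} consists of a non-empty $G$-set $D$, a $G$-invariant partition of $D$ into \emph{columns} $D_i$ $(i\in I)$ of size $m$, and a $G$-equivariant map $x\mapsto\supp(x)$ from $\Omega$ to the subsets of $D$, subject to two conditions.
\begin{enumerate}
\item[(D1)] The supports cover $D$, and the \emph{width} $\sigma=\max_x|\supp(x)|$ satisfies $2\sigma<m$.
\item[(D2)] If $u$ and $v$ are distinct elements of one column, then some element of $G$ induces the transposition $(u\,v)$ on $D$ and fixes every vertex whose support avoids $u$ and $v$.
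\end{enumerate}
The support of a tuple is the union of the supports of its entries. For $S\subseteq D$ we put $\Omega_S=\{x\in\Omega\mid\supp(x)\subseteq S\}$.
\end{defn}

\begin{example}
For $\Sym(m)$ acting on $l$-subsets with $2l<m$, the set $[m]$ is a dimension of width $l$. For $\Sym(m)\wrr\Sym(r)$ acting on $mr$ points with $m,r\ge3$, the set of points is a dimension of size $m$ with $r$ columns, and the set of blocks is a dimension of size $r$.
\end{example}

\begin{lem}\label{l: basic}
With the notation of Definition~$\ref{d: dim}$, let $S\subseteq D$.
\begin{enumerate}
\item[{\rm(a)}] A permutation of $D$ that preserves each column and fixes $S$ point-wise is induced by an element of $G$ that fixes $\Omega_S$ point-wise.
\item[{\rm(b)}] Suppose that $S$ has more than $\sigma$ elements in each column. If $g\in G$ preserves the support of every vertex in $\Omega_S$, then $g$ fixes $S$ point-wise.
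\item[{\rm(c)}] $G$ has more than $\sigma$ orbits on $\Omega^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from (D2) on writing the permutation as a product of transpositions. For (b), let $z\in S$ and $z'\in D\setminus\{z\}$. Take a vertex whose support contains $z$, and use (a) to move the rest of its support into $S\setminus\{z'\}$. This shows that $\{z\}$ is an intersection of supports of vertices in $\Omega_S$. For (c), note that by (a) and (D1) two supports can meet in any number of elements from $0$ to $\sigma$.
\end{proof}

\begin{lem}\label{l: shrink}
Let $2\sigma<m'\le m$, and let $S\subseteq D$ have $m'$ elements in each column. Then the substructure induced on $\Omega_S$ is homogeneous, and $S$ is a dimension for it, of size $m'$ and width $\sigma$. Up to isomorphism it depends only on $m'$. If $r\sigma\le m'$, then it realizes every type of $r$-tuple of $\cR$.
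\end{lem}
\begin{proof}
An isomorphism between substructures of $\Omega_S$, with image $B$ say, extends to some $g\in G$. Both $S$ and $S^g$ contain $\supp(B)$ and have $m'$ elements in each column. By Lemma~\ref{l: basic}(a) there is $g'\in G_{(B)}$ with $S^{gg'}=S$. So the substructure is homogeneous, and its automorphisms are induced by $G_S$. They act on $S$ by Lemma~\ref{l: basic}(b). The other assertions follow from Lemma~\ref{l: basic}(a).
\end{proof}

We call this substructure the \emph{shrinking} of $\cR$ to size $m'$. A homogeneous structure $\cR'$ with a dimension is a \emph{stretching} of $\cR$ if $\cR$, together with its dimension, is isomorphic to a shrinking of $\cR'$.

A dimension can be defined in terms of the relations of $\cR$. Call $(x,y)$ a \emph{pointer} if $\supp(x)\cap\supp(y)$ consists of a single element $z(x,y)$. Every element of $D$ has a pointer, by Lemma~\ref{l: basic}(a). By homogeneity, each of the following conditions depends only on the type of the tuple involved:
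\begin{itemize}
\item $(x,y)$ is a pointer;
\item $z(x,y)\in\supp(x')$;
\item $z(x,y)=z(x',y')$;
\item $z(x,y)$ and $z(x',y')$ lie in the same column.
\end{itemize}
The four corresponding sets of types form the \emph{description} of the dimension. From the description one recovers $D$, its columns and the supports. If there are $s$ types of $k$-tuples, then there are at most $s^6$ types of any given length up to $4$, and so there are at most $2^{4s^6}$ descriptions.

\subsection{Existing results}

Dimensions, shrinking and stretching are Lachlan's ideas, and the qualitative form of Theorem~\ref{t: explicit} for a fixed language is known. It is due to Lachlan \cite{Lac}, Lachlan and Shelah \cite{LS}, and Cherlin and Lachlan \cite{CL}; see \cite{KnL} and \cite{Che} for expositions. We use none of these results. What is new in Theorem~\ref{t: explicit} is the bound. Theorem~\ref{t: uniform} shows that the theory does not in fact require the language to be fixed.

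Work since \cite{GLS} has mostly concerned particular families of primitive groups, such as linear groups on subspaces \cite{FKR}, diagonal groups \cite{HRD} and affine groups \cite{dVGS}, or else the binary actions of quasisimple groups \cite{GG,dVG}. The lack of an explicit classification for given $k$ and $\ell$ is noted in \cite{GG}.

Several of our arguments have precedents. The tuples used in \S\ref{s: classical} are modelled on those in Cherlin's treatment of $\mathrm{GL}_d(q)$ acting on vectors \cite{Che}. The supports in \S\ref{s: alternating} come from Liebeck's work on automorphism groups of graphs \cite{Lie} and from Babai's analysis of alternating quotients \cite{Bab}. Lemma~\ref{l: count} is in the spirit of Cameron's theorem on $5$-tuple regular graphs \cite{Cam}, and its proof imitates an induction on Morley rank. Lemma~\ref{l: glue} is a finite version of the fact that stable theories have higher amalgamation over models.

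\subsection{Methods: basic lemmas}

\begin{lem}[{cf.\ \cite[\S1.6]{GLS}}]\label{l: inherit}
Suppose that $\RC(G,\Omega)\le k$. Then $\RC(G_\alpha,\Omega\setminus\{\alpha\})\le k$ for $\alpha\in\Omega$. Also $\RC(G^\Delta,\Delta)\le k$ whenever $\Delta$ is an orbit, or a block of imprimitivity in an orbit.
\end{lem}
\begin{proof}
For the first assertion, append $\alpha$ to both tuples. For the second, an element of $G$ that maps one point of $\Delta$ into $\Delta$ stabilizes $\Delta$.
\end{proof}

Relational complexity is not inherited by the action on a system of blocks. The next lemma lets us lift information from such an action.

\begin{lem}\label{l: cover}
Let $\cB$ be a system of blocks for $G$, let $\Delta_1,\dots,\Delta_r\in\cB$, and let $Q$ be a perfect subgroup of $G^{\cB}$. If $Q$ lies in the image of each $G_{(\Delta_i)}$, then $Q$ lies in the image of $\bigcap_iG_{(\Delta_i)}$.
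\end{lem}
\begin{proof}
The full preimage $\tilde Q$ of $Q$ stabilizes each $\Delta_i$. So $\tilde Q\cap G_{(\Delta_i)}$ is a normal subgroup of $\tilde Q$ mapping onto $Q$. If two normal subgroups map onto the perfect group $Q$, then so does their commutator, and hence so does their intersection.
\end{proof}

Our third lemma reduces homogeneity to a count over short tuples. For a tuple $A$ in $\cR$ and a type $p$, let $\nu_{\cR}(A,p)$ be the number of vertices $x$ such that $(A,x)$ has type $p$. We say that $\cR$ and $\cS$ have \emph{the same counts up to length $t$} if $\nu_{\cR}(A,p)=\nu_{\cS}(B,p)$ for all $p$, whenever $A$ and $B$ have the same type and length at most $t$. The empty tuple is allowed.

\begin{defn}
Let $h\ge1$ be an integer and put $t=(k-1)(h+1)$. An \emph{$h$-core} for $\cR$ is a homogeneous structure with at most $2^h$ vertices that realizes every type of $(t+1)$-tuple of $\cR$.
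\end{defn}

\begin{lem}\label{l: count}
Suppose that $\cR$ has an $h$-core $\cC$, and that $\cR$ and $\cS$ have the same counts up to length $t=(k-1)(h+1)$. Then every isomorphism from a substructure of $\cR$ to a substructure of $\cS$ extends to an isomorphism $\cR\to\cS$.
\end{lem}
\begin{proof}
Let $A$ in $\cR$ and $B$ in $\cS$ be tuples of the same type and of arbitrary length. Let $\mathcal P$ be the set of types of the tuples $(A,x)$ and $(B,y)$. Call $p\in\mathcal P$ \emph{good} if $\nu_{\cR}(A,p)=\nu_{\cS}(B,p)$. It is enough to show that every $p$ is good. Indeed, the map $A\mapsto B$ can then be extended one vertex at a time, and the two structures have the same size.

For a set $J$ of indices, let $A_J$ be the corresponding subtuple, and let $p_J$ be the type of $(A_J,x)$ determined by $p$. If $|J|\le t$, then $p_J$ is realized in $\cR$, and hence in $\cC$. Define its \emph{weight} to be $w(p_J)=\nu_{\cC}(A',p_J)$, where $A'$ is any tuple of $\cC$ of the same type as $A_J$. Thus $1\le w(p_J)\le2^h$. Say that $p$ has \emph{level} $i$ if there is $J$ with
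\[
|J|\le(k-1)i\quad\text{and}\quad w(p_J)\le2^{h-i}.
\]
Every $p$ has level $0$, and no $p$ has level $h+1$. We show by downward induction on $i\le h$ that every $p$ of level $i$ is good.

Let $J$ show that $p$ has level $i$, and let $\mathcal Q=\{q\in\mathcal P\mid q_J=p_J\}$. Two distinct members $q,q'$ of $\mathcal Q$ differ on some set $J'$ of at most $k-1$ indices. Counting in $\cC$ gives
\[
w(q_{J\cup J'})+w(q'_{J\cup J'})\le w(p_J),
\]
so one of $q,q'$ has level $i+1$. By induction, all members of $\mathcal Q$ are good, with at most one exception. On the other hand
\[
\sum_{q\in\mathcal Q}\nu_{\cR}(A,q)=\nu_{\cR}(A_J,p_J)=\nu_{\cS}(B_J,p_J)=\sum_{q\in\mathcal Q}\nu_{\cS}(B,q).
\]
So there is no exception.
\end{proof}

\section{Classical composition factors}\label{s: classical}

This section is devoted to the following result.

\begin{prop}\label{p: classical}
There is an absolute constant $c_0$ such that the following holds. Let $G$ have degree $n$ and relational complexity at most $k$, and let $T$ be a non-alternating composition factor of $G$. Then either $|T|\le n^{c_0}$, or $T$ is classical and its natural module has dimension at most $c_0k$. In both cases $|T|\le n^{c_0k}$.
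\end{prop}

We may assume that $k\ge3$. Write $\Cl_d(q)$ for a simple classical group whose natural module has dimension $d$ over $\mathbb F_q$, or over $\mathbb F_{q^2}$ in the unitary case. We shall prove that, for a sufficiently large absolute constant $b$,
\begin{equation}\label{e: classical}
\text{if }T=\Cl_d(q)\text{ and }d\ge bk,\quad\text{then}\quad\log n\ge\tfrac1{100}(d^2-b^2k^2)\log q.
\end{equation}

Let us see why this suffices. If $d\ge2bk$, then \eqref{e: classical} gives $|T|<q^{d^2}\le n^{134}$. In the other cases we use the fact that a composition factor of a group of degree $n$ has a faithful action of degree at most $n$ \cite{KP}. The known lower bounds for such degrees \cite[\S\S5.2, 5.3]{KL} give $|T|\le n^{Cd}$ if $T=\Cl_d(q)$, and $|T|\le n^C$ if $T$ is cyclic, sporadic or exceptional.

For the rest of the section we fix $k$ and suppose that $(G,\Omega,T)$ is a counterexample to \eqref{e: classical} with $n$ minimal. Then $d$ is large and $n<q^{d^2/100}$, so $n^5<|T|$. By minimality, $T$ is not a composition factor of any group of smaller degree with relational complexity at most $k$. In particular $G$ is transitive, by Lemma~\ref{l: inherit}. Let $\cB$ be a system of maximal blocks (singletons, if $G$ is primitive), and let $P=G^{\cB}$.

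\begin{lem}
We can write $\cB=\Gamma^f$ and $T^f\trianglelefteq P\le P_1\wrr\Sym(f)$, where $f\ge1$ and $P_1$ is a primitive almost simple group on $\Gamma$ with socle $T$.
\end{lem}
\begin{proof}
Let $\alpha\in\Delta\in\cB$. By Lemma~\ref{l: inherit} and minimality, $T$ is not a composition factor of $G^\Delta$ or of $G_\alpha$. Since $G_{(\Delta)}\trianglelefteq G_\alpha$, it is not a composition factor of $G_\Delta$. The kernel of $G\to P$ is normal in $G_\Delta$, so $T$ is a composition factor of $P$ but not of $P_\Delta$.

A minimal normal subgroup $L$ of the primitive group $P$ satisfies $P=LP_\Delta$. Hence $L\cong T^f$ for some $f$. Since $|\cB|<|T|$, the O'Nan--Scott theorem \cite{LPS} leaves only the almost simple and product action types.
\end{proof}

A primitive action of an almost simple classical group that is not a subspace action has a base of size at most $5$ \cite[Theorem~1.1]{Bur}. As $|P_1|>|\Gamma|^5$, the action on $\Gamma$ is a subspace action. Let $V$ be the natural module, replaced by its dual if necessary. Then $\Gamma$ is a $T$-orbit of objects of one of the following kinds.
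\begin{enumerate}
\item[(i)] Subspaces $E$ of dimension $l\le d/2$. If $V$ carries a form, then $E$ is totally singular, non-degenerate, or a non-singular $1$-space.
\item[(ii)] In the linear case, pairs $(E,F)$ of subspaces of dimensions $l<d/2$ and $d-l$, with $E<F$ or $E\cap F=0$.
\item[(iii)] For $T=\mathrm{Sp}_d(q)$ with $q$ even, quadratic forms polarizing to the symplectic form $\beta$. Here we put $l=1$.
\end{enumerate}
The stabilizers are described in \cite[\S\S4.1, 4.8]{KL}. In every case $|\Gamma|\ge q^{ld/5}$, and therefore $l<d/20$. For $\gamma\in\Gamma$, the group $T_\gamma$ has a composition factor $T'=\Cl_{d'}(q)$ with $d'\ge d-2l$. Its other composition factors are cyclic or have order less than $q^{2l^2}$.

We identify $T$ with the first factor of $T^f$.

\begin{lem}\label{l: lift}
Let $\Delta\in\cB$ have first coordinate $\gamma$. If $Q\le T_\gamma$ is quasisimple and $|Q/Z(Q)|\ge q^{2l^2}$, then $Q$ lies in the image of $G_{(\Delta)}$ in $P$.
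\end{lem}
\begin{proof}
Suppose that $T'$ is a composition factor of $G^\Delta$. Then $\log|\Delta|\ge\frac1{100}(d'^2-b^2k^2)\log q$. This follows from minimality if $d'\ge bk$, and is trivial otherwise. Hence
\[
\frac{\log n}{\log q}\ge\frac{(d-2l)^2-b^2k^2}{100}+\frac{ld}5\ge\frac{d^2-b^2k^2}{100},
\]
contrary to assumption. So $T'$ is not a composition factor of $G^\Delta$.

Let $K$ be the image of $G_{(\Delta)}$ in $P$. Then $P_\Delta/K$ is a quotient of $G^\Delta$, and $T_\gamma$ is subnormal in $P_\Delta$. So every non-abelian composition factor of $T_\gamma/(T_\gamma\cap K)$ has order less than $q^{2l^2}$. None of them has $Q/Z(Q)$ as a section, and so $Q\le K$.
\end{proof}

\begin{lem}\label{l: vectors}
There are a subspace $U\le V$ of dimension $\lfloor d/4\rfloor$, an embedding $\SL(U)\le T$, and an $\SL(U)$-equivariant injection $v\mapsto\gamma_v$ from $U$ to $\Gamma$, with the following property. If $v_1,\dots,v_{k+1}\in U$ are linearly independent, then no element of $P_1$ fixes $\gamma_0,\gamma_{v_1},\dots,\gamma_{v_k}$ and sends $\gamma_{v_1+\dots+v_k}$ to $\gamma_{v_{k+1}}$.
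\end{lem}
\begin{proof}
Fix $\gamma_0\in\Gamma$, and in cases (i) and (ii) let $E$ be its subspace of dimension $l$. In the linear case choose $V=V_0\oplus U$ with $E\le V_0$, and with $U\le F$ in case (ii). Otherwise choose $V=V_0\perp(U\oplus U^*)$ with $U$ and $U^*$ totally singular. Here we require $E\le V_0$ in case (i), and in case (iii) singularity refers to the quadratic form $\gamma_0$. These choices are possible because $l<d/20$. Letting $\SL(U)$ act dually on $U^*$ and trivially on $V_0$ embeds it in $T$.

In cases (i) and (ii), fix a non-zero linear functional $\varphi$ on $E$. Obtain $\gamma_v$ from $\gamma_0$ by replacing $E$ with
\[
E_v=\{e+\varphi(e)v\mid e\in E\}.
\]
If $V$ carries a form, then $E_v$ is isometric to $E$. It is then $T$-conjugate to $E$ by Witt's lemma, since $E^\perp$ contains a large non-degenerate subspace. In case (iii), put $\gamma_v(x)=\gamma_0(x)+\beta(x,v)^2$. This form has the same type as $\gamma_0$, because $\gamma_0(v)=0$. In all cases $v\mapsto\gamma_v$ is an equivariant injection into $\Gamma$.

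Let $g\in P_1$ fix $\gamma_0,\gamma_{v_1},\dots,\gamma_{v_k}$, and put $w=v_1+\dots+v_k$. In cases (i) and (ii), $g$ is induced by a semilinear map of $V$. (In case (ii), a graph automorphism would send both $E_0$ and $E_{v_1}$ to $F$.) So $g$ preserves
\[
E_0+E_{v_1}+\dots+E_{v_k}=E+\langle v_1,\dots,v_k\rangle,
\]
which contains $E_w$ but not $E_{v_{k+1}}$. In case (iii), $g$ acts additively on quadratic forms, and so fixes $\gamma_w=\gamma_0+\sum_i(\gamma_{v_i}-\gamma_0)$.
\end{proof}

\begin{proof}[Proof of \eqref{e: classical}]
For $v\in U$ let $\Delta_v\in\cB$ be the block $(\gamma_v,\gamma_0,\dots,\gamma_0)$. Suppose that $U=U''\oplus U'$ with $\dim U''\le k-1$. Then $\dim U'\ge d/5>4l$, and $\SL(U')$ fixes $\gamma_v$ for all $v\in U''$. Lemmas~\ref{l: lift} and~\ref{l: cover} now give the following.
\begin{itemize}
\item[$(*)$] Every element of $\SL(U')$ is the image of an element of $G$ that fixes point-wise all of the blocks $\Delta_v$ with $v\in U''$.
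\end{itemize}
Take a basis $v_1,v_2,\dots$ of $U$, and put $w=v_1+\dots+v_k$ and $w'=v_{k+1}$.

First let $U''=\langle v_2,\dots,v_k\rangle$, and choose $U'$ to contain $v_1$ and $w'-(v_2+\dots+v_k)$. Some element of $\SL(U')$ maps the first of these vectors to the second, and so maps $w$ to $w'$. By $(*)$ there is $g_1\in G$ that fixes $\Delta_0,\Delta_{v_2},\dots,\Delta_{v_k}$ point-wise and maps $\Delta_w$ to $\Delta_{w'}$. Choose $\alpha\in\Delta_w$ and put $\alpha'=\alpha^{g_1}$.

Next let $2\le i\le k$. Consider the element of $\SL(U)$ that interchanges $v_1$ and $v_i$, negates $v_{k+2}$, and fixes the other basis vectors. It fixes $w$ and $w'$. Since $k\ge3$, we can choose a complement $U'$ to $U''=\langle w,w'\rangle$ that contains $v_1-v_i$ and $v_{k+2}$, and then our element lies in $\SL(U')$. By $(*)$ it is the image of some $z\in G$ fixing $\alpha$ and $\alpha'$. Now $g_i=z^{-1}g_1z$ maps $\alpha$ to $\alpha'$, and it fixes point-wise $\Delta_0$ and every $\Delta_{v_j}$ with $j\le k$ and $j\ne i$.

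Choose $\delta_0\in\Delta_0$ and $\delta_j\in\Delta_{v_j}$ for $1\le j\le k$. The elements $1,g_1,\dots,g_k$ show that
\[
(\delta_0,\delta_1,\dots,\delta_k,\alpha)\quad\text{and}\quad(\delta_0,\delta_1,\dots,\delta_k,\alpha')
\]
are $k$-subtuple complete. So some $g\in G$ maps the first tuple to the second. The image of $g$ in $P$ fixes $\Delta_0$ and $\Delta_{v_1}$, which differ only in the first coordinate. It therefore preserves that coordinate, and acts there as an element of $P_1$. This element contradicts Lemma~\ref{l: vectors}.
\end{proof}

\section{Alternating composition factors}\label{s: alternating}

Here we show that a large alternating composition factor always comes from a dimension.

\begin{prop}\label{p: alternating}
Let $\cR$ be a homogeneous structure on $n$ vertices. If $\Aut(\cR)$ has a composition factor $\Alt(m)$ with $m\ge4k\log n$, then $\cR$ has a dimension of size $m$ and width at most $\log n$.
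\end{prop}

We quote two results.

\begin{thm}[Jordan, Liebeck; see {\cite[Theorem~5.2A]{DM}}]\label{t: JL}
Let $m\ge10$ and $1\le r\le m/2$. Suppose that $H\le\Alt(m)$ has index less than both $\binom mr$ and $\frac12\binom m{\lfloor m/2\rfloor}$. Then there is $S\subseteq[m]$ with $|S|<r$ such that $H$ stabilizes $S$ and contains $\Alt([m]\setminus S)$.
\end{thm}

\begin{thm}[Babai's Unaffected Stabilizer Theorem \cite{Bab}]\label{t: babai}
Let $H$ be a permutation group of degree $n$, and let $\varphi:H\to\Alt(m)$ be an epimorphism with $m>\max\{8,2+\log n\}$. Let $\Lambda$ be the set of points $x$ with $\varphi(H_x)=\Alt(m)$. Then $\varphi(H_{(\Lambda)})=\Alt(m)$.
\end{thm}

The next lemma makes no assumption about relational complexity.

\begin{lem}\label{l: support}
Let $G\le\Sym(\Omega)$ have degree $n$ and a chief factor $X/Y\cong\Alt(m)^f$, where $m\ge8\log n$. Then $G$ acts on a union $D$ of disjoint columns $D_1,\dots,D_f$ of size $m$, with $X^D=\prod_i\Alt(D_i)$. There is an equivariant map $\supp$ from $\Omega$ to the subsets of $D$ such that:
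\begin{enumerate}
\item[{\rm(a)}] the supports cover $D$, and each has size at most $\log n$;
\item[{\rm(b)}] if $S\subseteq D_i$ and $|S|\le m/2$, then every even permutation of $D_i\setminus S$, extended by the identity to $D$, is induced by an element of $G$ that fixes all $x$ with $\supp(x)\cap D_i\subseteq S$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $n\ge m\ge8\log n$, so $m>40$. Let $D_i$ be the set of subgroups isomorphic to $\Alt(m-1)$ in the $i$th simple factor of $X/Y$, and let $G$ act by conjugation.

For $x\in\Omega$, the group $H_i(x)=(X_x)^D\cap\Alt(D_i)$ has index at most $n$ in $\Alt(D_i)$. Apply Theorem~\ref{t: JL} with $r=\lfloor\log n\rfloor+1$. We obtain a set $S_i(x)\subseteq D_i$ of size at most $\log n$, such that $H_i(x)$ stabilizes $S_i(x)$ and contains $\Alt(D_i\setminus S_i(x))$. This set is unique, being the complement of the largest orbit of $H_i(x)$. So $\supp(x)=\bigcup_iS_i(x)$ is equivariant. Moreover
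\[
n\ge|x^X|\ge\prod_i\binom m{|S_i(x)|}\ge2^{|\supp(x)|}.
\]

For (b), let $H$ be the preimage of $\Alt(D_i\setminus S)$ in $X$. If $S_i(x)\subseteq S$, then $H_x$ maps onto $\Alt(D_i\setminus S)$. So (b) follows from Theorem~\ref{t: babai}. Taking $S=\emptyset$ shows that some support meets $D_i$. As $X$ is transitive on $D_i$, the supports cover $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: alternating}]
Apply Lemma~\ref{l: support} to $G=\Aut(\cR)$, and let $\sigma\le\log n$ be the largest size of a support. Condition (D1) holds, and we must prove (D2).

Let $u,v$ be distinct elements of $D_i$, and let $\Lambda$ be the set of vertices whose supports avoid $u$ and $v$. Choose $x$ with $u\in\supp(x)$ and $v\notin\supp(x)$. Put $S_0=(\supp(x)\cap D_i)\cup\{v\}$. Choose $W\subseteq D_i\setminus S_0$ of size $(k-1)\sigma$, and choose distinct $u',v'\in D_i\setminus(S_0\cup W)$. The set $S=(S_0\setminus\{u,v\})\cup W$ has size at most $k\sigma\le m/2$. By Lemma~\ref{l: support}(b), some $g\in G$ induces $(u\,v)(u'\,v')$ on $D$ and fixes every $y$ with $\supp(y)\cap D_i\subseteq S$. Put $x'=x^g$.

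Let $Z$ be a $(k-1)$-tuple from $\Lambda$. By Lemma~\ref{l: support}(b) applied to $S_0$, there is $z\in G$ that fixes $x$ and $x'$ and moves $(\supp(Z)\cap D_i)\setminus S_0$ into $W$. Then $g$ fixes $Z^z$. Hence $zgz^{-1}$ fixes $Z$ and sends $x$ to $x'$.

Since $\RC(G,\Omega)\le k$, it follows that some $\tau\in G_{(\Lambda)}$ sends $x$ to $x'$. As in Lemma~\ref{l: basic}(b), but using even permutations, each singleton in $D\setminus\{u,v\}$ is an intersection of supports of vertices in $\Lambda$. So $\tau$ fixes $D\setminus\{u,v\}$ point-wise. It does not preserve $\supp(x)$, and so it induces $(u\,v)$.
\end{proof}

\section{Stretching}\label{s: stretch}

Our aim in this section is the following.

\begin{prop}\label{p: stretch}
Let $\cR$ be a homogeneous structure with an $h$-core. Suppose that $\cR$ has a dimension of size $m$ and width $\sigma$, where $m\ge2k(h+1)\sigma$. Then, for every $m'\ge m$, this dimension can be stretched to size $m'$, and the stretching is unique up to isomorphism.
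\end{prop}

We keep the notation of Definition~\ref{d: dim}, and put
\[
t=(k-1)(h+1),\qquad j=k(h+1)\sigma.
\]
Thus $m\ge2j$, $j\ge(t+1)\sigma$ and $j\ge2k\sigma$. Identify $D$ with $I\times[m]$, and call the sets $I\times\{a\}$ \emph{rows}. For $L\subseteq[m]$ we write $\Omega_L$ in place of $\Omega_{I\times L}$.

\subsection{Uniqueness}

Let $A$ be a tuple of length at most $t$, let $p$ be a type, and let $E\subseteq D\setminus\supp(A)$ with $|E|\le\sigma$. Consider the number of $x$ such that $(A,x)$ has type $p$ and $\supp(x)\setminus\supp(A)=E$. By Lemma~\ref{l: basic}(a), this number depends on $E$ only through the vector $e=(|E\cap D_i|)_{i\in I}$. Denote it by $\theta(A,p,e)$. Put $a_i=|\supp(A)\cap D_i|$, and define the polynomial
\[
F_{A,p}(X)=\sum_e\theta(A,p,e)\prod_{i\in I}\binom{X-a_i}{e_i}.
\]
By homogeneity, $F_{A,p}$ depends only on $p$ and the type of $A$. Clearly $\nu_{\cR}(A,p)=F_{A,p}(m)$.

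Now let $\cR'$ be any stretching of $\cR$ to size $m'$. Since $m\ge(t+1)\sigma$, it has the same types of $(t+1)$-tuples as $\cR$, and so has an $h$-core. The numbers $\theta(A,p,e)$ for $\cR'$ can be computed inside $\cR$, so the counts of $\cR'$ up to length $t$ are the numbers $F_{A,p}(m')$. By Lemma~\ref{l: count}, any two stretchings to size $m'$ are isomorphic.

\subsection{Existence}

We first choose, in a coherent way, automorphisms that shift the rows.

\begin{lem}\label{l: glue}
Let $B\subseteq[j]$ be non-empty, and let $\pi$ be a permutation of $D$ preserving each column. For $a\in B$, let $g_a\in G$ agree with $\pi$ on the rows in $[m-1]\setminus\{a\}$. Suppose that $g_a$ and $g_{a'}$ agree on $\Omega_{[m-1]\setminus\{a,a'\}}$ for all $a,a'\in B$. Then some $g\in G$ induces $\pi$ on $D$ and agrees with $g_a$ on $\Omega_{[m-1]\setminus\{a\}}$ for every $a\in B$.
\end{lem}
\begin{proof}
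We use induction on $|B|$. The case $|B|=1$ follows from Lemma~\ref{l: basic}(a).

Suppose that $|B|>1$, and fix $a\in B$. Let $g'$ be the element given by induction for $B\setminus\{a\}$. Multiplying by $g'^{-1}$, we may assume that $\pi=1$ and that $g_{a'}$ is trivial on $\Omega_{[m-1]\setminus\{a'\}}$ for all $a'\ne a$. Put
\[
\Lambda=\Omega_{[m-1]\setminus\{a\}},\qquad\Lambda'=\bigcup_{a'\in B\setminus\{a\}}\Omega_{[m-1]\setminus\{a'\}}.
\]
Then $g_a$ fixes $\Lambda\cap\Lambda'$ point-wise and preserves the support of every vertex in $\Lambda$. Let $\psi$ be the map equal to $g_a$ on $\Lambda$ and to the identity on $\Lambda'$.

Take tuples $Y$ from $\Lambda$ and $Z$ from $\Lambda'$, of total length at most $k$. Since $m-1-j>k\sigma$, some row $w\in[m-1]\setminus B$ is missed by their supports. By Lemma~\ref{l: basic}(a) there is $\tau\in G$ that interchanges rows $a$ and $w$, fixes the rest of $D$, and fixes every vertex whose support misses these two rows. Then $\tau$ fixes $Y$ and $Y^{g_a}$, while $Z^\tau$ lies in $\Lambda\cap\Lambda'$. So $\tau g_a\tau^{-1}$ maps $(Y,Z)$ to $(Y^{g_a},Z)$.

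As $\RC(G,\Omega)\le k$, the map $\psi$ extends to some $g\in G$. By Lemma~\ref{l: basic}(b), applied to rows $[m-1]\setminus\{a\}$ and to rows $[m-1]\setminus\{a'\}$, the element $g$ fixes all rows in $[m-1]$ point-wise. It therefore acts trivially on $D$.
\end{proof}

Let $\rho_a$ be the cycle $(a,a+1,\dots,m)$, acting on $D$ through the rows. On $[m-1]$ it is the increasing map that omits the value $a$. For $a<b$ we have $\rho_a\rho_b=\rho_{b-1}\rho_a$ on $[m-2]$. (Maps are composed from left to right.)

\begin{lem}\label{l: faces}
There are $\delta_1,\dots,\delta_j\in G$ such that $\delta_a$ induces $\rho_a$ on $D$ and
\begin{equation}\label{e: faces}
\delta_a\delta_b=\delta_{b-1}\delta_a\ \text{ on }\ \Omega_{[m-2]}\qquad(1\le a<b\le j).
\end{equation}
\end{lem}
\begin{proof}
Choose $\delta_1$ by Lemma~\ref{l: basic}(a), and suppose that $\delta_1,\dots,\delta_{b-1}$ have been chosen. For $a<b$ put $g_a=\delta_a^{-1}\delta_{b-1}\delta_a$. This agrees with $\rho_b$ on the rows in $[m-1]\setminus\{a\}$. Condition \eqref{e: faces} says that $\delta_b$ agrees with $g_a$ on $\Omega_{[m-1]\setminus\{a\}}$. By Lemma~\ref{l: glue} it remains to check the overlaps.

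Let $a<a'<b$. A vertex in $\Omega_{[m-1]\setminus\{a,a'\}}$ has the form $y=x\delta_a\delta_{a'}=x\delta_{a'-1}\delta_a$ with $x\in\Omega_{[m-3]}$. Using the instances of \eqref{e: faces} already known, we find that
\begin{align*}
yg_a&=x\delta_{a'-1}\delta_{b-1}\delta_a=x\delta_{b-2}\delta_{a'-1}\delta_a=x\delta_{b-2}\delta_a\delta_{a'},\\
yg_{a'}&=x\delta_a\delta_{b-1}\delta_{a'}=x\delta_{b-2}\delta_a\delta_{a'}.\qedhere
\end{align*}
\end{proof}

An increasing injection $\varphi:[r]\to[r']$ with $r'\le j$ is a product of restrictions of the $\rho_a$. Any two such factorizations are related by the identities $\rho_a\rho_b=\rho_{b-1}\rho_a$. By \eqref{e: faces}, the corresponding product of the $\delta_a$ therefore defines a map
\[
\varphi_*:\Omega_{[r]}\to\Omega_{[r']}
\]
that depends only on $\varphi$, and $(\varphi\psi)_*=\varphi_*\psi_*$. The map $\varphi_*$ is the restriction of a column-preserving element of $G$, and its image is $\Omega_{[r]\varphi}$.

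We now define a structure $\cS$, with supports in $D'=I\times[m']$. Its vertices are the pairs $(L,x)$, where $L\subseteq[m']$ has size $r\le\sigma$, and $x\in\Omega_{[r]}$ is a vertex whose support meets every row in $[r]$. The support of $(L,x)$ is the image of $\supp(x)$ under the increasing bijection $[r]\to L$.

For $M\subseteq[m']$, let $\cS_M$ be the set of vertices $(L,x)$ with $L\subseteq M$. If $|M|\le j$, define the \emph{chart}
\[
\iota_M:\cS_M\to\Omega_{[|M|]},\qquad(L,x)\mapsto x\varphi_*,
\]
where $\varphi:[|L|]\to[|M|]$ corresponds to the inclusion $L\subseteq M$. This is a bijection respecting supports. Any $k$ vertices lie in a common chart, and the charts for $M\subseteq M'$ differ by one of the maps $\varphi_*$. So there is a unique way to define the relations of $\cS$ that makes every chart an isomorphism.

\begin{lem}\label{l: hom}
If $A$ is a tuple in $\cS$ of length at most $t$, and $A_0$ is its image in a chart, then $\nu_{\cS}(A,p)=F_{A_0,p}(m')$ for all $p$. The structure $\cS$ is homogeneous.
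\end{lem}
\begin{proof}
Let $E\subseteq D'\setminus\supp(A)$ with $|E|\le\sigma$, and let $e$ record its intersections with the columns. The set $\supp(A)\cup E$ meets at most $(t+1)\sigma\le j$ rows, so it lies in a chart. The image of $A$ in this chart is conjugate to $A_0$ by a column-preserving element of $G$. Hence there are exactly $\theta(A_0,p,e)$ vertices $x$ such that $(A,x)$ has type $p$ and $\supp(x)\setminus\supp(A)=E$. Summing over $E$ gives the formula.

In particular, $\cS$ has the same counts as itself up to length $t$. Every $(t+1)$-tuple of $\cS$ lies in a chart, so an $h$-core for $\cR$ is an $h$-core for $\cS$. Now apply Lemma~\ref{l: count}.
\end{proof}

\begin{lem}\label{l: newdim}
The set $D'$ is a dimension of $\cS$, with the same description as $D$.
\end{lem}
\begin{proof}
Any four vertices lie in a chart, and every element of $D'$ has a pointer. So the description of $D$, read in $\cS$, defines $D'$ together with its columns and supports. Hence $\Aut(\cS)$ acts on $D'$ as required, and (D1) is clear.

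For (D2), let $u,v$ be distinct elements of one column. Choose $x$ whose support contains $u$ but not $v$. Let $M_0$ be the set of rows met by $\supp(x)\cup\{v\}$, and let $M_1$ consist of $M_0$ and $(k-1)\sigma$ further rows. By (D2) for $\cR$, some automorphism of $\cS_{M_1}$ induces $(u\,v)$ and fixes the vertices whose supports avoid $u$ and $v$. Let $x'$ be the image of $x$ under this automorphism.

Let $Z$ be a $(k-1)$-tuple in $\cS$ whose support avoids $u$ and $v$. Adding the rows met by $\supp(Z)$ to $M_1$ gives a set $M_2$ of size at most $2k\sigma\le j$. By Lemma~\ref{l: basic}(a), some automorphism of $\cS_{M_2}$ fixes $x$, $x'$ and the rows in $M_0$ point-wise, and carries $Z$ to a tuple $Z_1$ in $\cS_{M_1}$. Then $(x,Z)$, $(x,Z_1)$, $(x',Z_1)$ and $(x',Z)$ all have the same type.

By homogeneity, some automorphism of $\cS$ sends $x$ to $x'$ and fixes all vertices whose supports avoid $u$ and $v$. Each singleton in $D'\setminus\{u,v\}$ is an intersection of such supports, so this automorphism induces $(u\,v)$.
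\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: stretch}]
Uniqueness was proved above. The shrinking of $\cS$ to size $m$ is $\cS_{[m]}$. By Lemma~\ref{l: hom} with $m'=m$, it has the same counts as $\cR$ up to length $t$. So it is isomorphic to $\cR$, by Lemma~\ref{l: count}. The isomorphism respects the two dimensions, because they have the same description. Thus $\cS$ is a stretching of $\cR$.
\end{proof}

\section{Structures without large dimensions}\label{s: bound}

The result of this section is the source of the bound in Theorem~\ref{t: explicit}.

\begin{prop}\label{p: bound}
There is an absolute constant $c_1$ such that the following holds. Let $G\le\Sym(\Omega)$ have degree $n$, relational complexity at most $k$, and $s\ge2$ orbits on $\Omega^k$. Let $\mu\ge2$, and suppose that every alternating composition factor of $G$ has degree at most $\mu$. Then
\[
\log n\le s^{c_1}+s^2\log\mu.
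\]
\end{prop}

We need a crude estimate for the order of a primitive group.

\begin{lem}\label{l: order}
Let $P$ be a primitive group of degree $N\ge16$ and rank at most $r$. Suppose that its non-abelian composition factors have order at most $2^\lambda$, where $\lambda\ge0$. Then
\[
\log|P|\le C(\log N+r\lambda)\log\log N.
\]
\end{lem}
\begin{proof}
We use the O'Nan--Scott theorem \cite{LPS}, and the fact that $|\Aut(T)|\le|T|^2$ for every non-abelian simple group $T$.

Suppose that $P$ has non-abelian socle $T^f$. Then $|P|\le|T|^{2f}f!$ and $f\le\log N$. If $P$ is almost simple or of product action type, then $P$ preserves a Hamming distance, so $f<r$. For the other types $|T|^f\le N^2$. The bound follows in both cases.

Now let $P=V\rtimes Q$ be affine. Choose a decomposition $V=V_1\oplus\dots\oplus V_f$ permuted by $Q$, with $f$ maximal. Then $Q\le Q_1\wrr\Sym(f)$, where $Q_1$ is the primitive linear group induced on $V_1$. The number of non-zero components of a vector is $Q$-invariant, so $f<r$. Also $f\le\log N$. Let $d$ be the dimension of $V_1$ over the prime field. It suffices to show that
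\begin{equation}\label{e: linear}
\log|Q_1|\le C(\log|V_1|+\lambda)(1+\log d).
\end{equation}

Every normal subgroup of $Q_1$ acts homogeneously on $V_1$, and so acts faithfully on each of its absolutely irreducible constituents. Let $Z$ be a maximal abelian normal subgroup of $Q_1$, and let $H=C_{Q_1}(Z)$. Then $Z$ spans a field, so $|Z|<|V_1|$ and $|Q_1:H|\le d$.

Let $F$ be the Fitting subgroup of $H$. Every characteristic abelian subgroup of $F$ lies in $Z$. Hence $F$ has class at most $2$ and centre $Z$. A faithful absolutely irreducible module for $F$ has dimension $|F:Z|^{1/2}$, so $|F:Z|\le d^2$.

Let $E$ be the product of the $b$ components of $H$. A faithful absolutely irreducible module for $E$ is a tensor product of $b$ non-trivial modules, so $2^b\le d$. The simple factors of $E/Z(E)$ are sections of $P$, and so have order at most $2^\lambda$.

Finally $C_H(FE)=Z$, and $F$ is generated by $Z$ and at most $2\log d$ further elements. Therefore
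\[
|H:Z|\le|F|^{2\log d}\cdot2^{2\lambda b}\,b!.
\]
Since $|F|\le|V_1|^3$, this gives \eqref{e: linear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: bound}]
Tuples with different patterns of repeated entries lie in different orbits. If $n<k$, this gives $n\le s$. So assume that $n\ge k$. Then $s$ is at least the number of partitions of $[k]$. Hence $s\ge2^{k-1}$ and $s\ge(k/2)^{(k-1)/2}$, and so
\begin{equation}\label{e: k}
2^k\le s^2,\qquad k^k\le s^6.
\end{equation}
Let $\Delta$ be a largest orbit of $G$, so that $|\Delta|\ge n/s$, and let $r$ be the rank of $G^\Delta$. The tuples $(\alpha,\beta_1,\dots,\beta_{k-1})\in\Delta^k$ fall into at least $r^{k-1}$ orbits. Hence $r\le s$ and $r^k\le s^2$.

Take a maximal chain of blocks from a point to $\Delta$. It has fewer than $r$ steps. Let $\Delta'\subset\Delta''$ be a step for which $N=|\Delta''|/|\Delta'|$ is largest. Then $n\le sN^{r-1}$. We may assume that $N\ge\max\{s,16\}$, as otherwise the conclusion is clear. Thus $n\le N^r$.

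Let $P$ be the primitive group of degree $N$ induced by $G_{\Delta''}$ on the translates of $\Delta'$ in $\Delta''$. For every $j$, it has at most as many orbits on $j$-tuples as $G$ has on $\Delta^j$. In particular its rank is at most $r$.

\smallskip
\noindent\textsc{Case 1:} $P$ has a composition factor $\Alt(m)$ with $8\log N\le m\le\mu$.

Apply Lemma~\ref{l: support} to $P$. The map $\supp$ is not constant, so it is injective, by primitivity. The normal subgroup $X$ is transitive, so the supports form a single orbit of $\prod_i\Alt(D_i)$. If they have size $\sigma$, then $N\le m^\sigma$. Two supports can meet in any number of elements from $0$ to $\sigma$, so $\sigma<r$. Therefore $\log n\le r\log N\le s^2\log\mu$.

\smallskip
\noindent\textsc{Case 2:} $P$ has no such composition factor.

Let $T$ be a non-abelian composition factor of $P$. If $T$ is not alternating, then $|T|\le n^{c_0k}$, by Proposition~\ref{p: classical} applied to $G^{\Delta''}$. If $T\cong\Alt(m)$ with $m>\mu$, then $T$ is a section of a non-alternating composition factor of $G$, so again $|T|\le n^{c_0k}$. Otherwise $T\cong\Alt(m)$ with $m<8\log N$. In every case $\log|T|\le Ckr\log N\log\log N$.

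Put $y=\log\log N$. By Lemma~\ref{l: order}, there is an integer $j\le Ckr^2y^2$ with $|P|\le N^{j-1}$. So $P$ has at least $N$ orbits on $j$-tuples. On the other hand, $G$ has at most $s^{j^k}$ orbits on $\Omega^j$, because the orbit of a tuple is determined by those of its $k$-subtuples. Hence
\[
2^y=\log N\le(Ckr^2)^ky^{2k}\log s.
\]
Since $y\le4k\cdot2^{y/4k}$, we have $y^{2k}\le(4k)^{2k}2^{y/2}$. It follows that
\[
(\log N)^{1/2}\le C^kk^{3k}r^{2k}\log s.
\]
By \eqref{e: k} and the inequality $r^k\le s^2$, the right-hand side is at most $s^C$. As $\log n\le s\log N$, the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{s: proofs}

\begin{proof}[Proof of Theorem~\ref{t: uniform}]
If $T$ is not alternating, then Proposition~\ref{p: classical} gives (1) or (2). So let $T\cong\Alt(m)$ with $m\ge m_0=\lceil4k(\log n)^2\rceil$. By Proposition~\ref{p: alternating}, $\cR$ has a dimension of size $m$ and width $\sigma\le\log n$.

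Put $h=\lceil\log n\rceil$. Then $\cR$ is an $h$-core for itself and for each of its shrinkings, and $m_0\ge2k(h+1)\sigma$. Now (4) follows from Lemma~\ref{l: shrink} and Proposition~\ref{p: stretch}, applied to $\cR$ and to its shrinking of size $m_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: reduction}]
Let $n$ denote the current number of vertices. As long as there is a composition factor $\Alt(m)$ with $m>\lceil4k(\log n)^2\rceil$, shrink the corresponding dimension to size $\lceil4k(\log n)^2\rceil$. Each step decreases $n$. When the process stops, apply Proposition~\ref{p: classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: explicit}]
If $\cR$ has fewer than $k$ vertices, then it has at most $s$. In that case it has no dimension of size greater than $s$, and there is nothing to prove. So we may assume that $\cR$ has at least $k$ vertices, whence $k\le s$.

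Let $a$ be a large absolute integer, and put
\[
c=a+4,\qquad h=s^a,\qquad t=(k-1)(h+1),\qquad m_0=s^c.
\]
By Lemma~\ref{l: basic}(c), any dimension of a homogeneous structure with $s$ types of $k$-tuples has width $\sigma<s$. Therefore
\begin{equation}\label{e: room}
m_0\ge2k(h+1)\sigma.
\end{equation}

Starting from $\cR$, we repeat the following step. Suppose that the current structure has $n$ vertices, and that its automorphism group has a composition factor $\Alt(m)$ with $m>m_0$ and $m\ge4k\log n$. Then we take the dimension given by Proposition~\ref{p: alternating} and shrink it to size $m_0$. By Lemma~\ref{l: shrink} and \eqref{e: room}, each step preserves homogeneity and the set of types of $(t+1)$-tuples.

No description is used twice. Indeed, once a dimension has been shrunk to size $m_0$, its description defines columns of size at most $m_0$ in every later substructure. So the process stops after at most $2^{4s^6}\le2^{s^c}$ steps. Let $\cC$ be the final structure, and let $n_0$ be its number of vertices.

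Proposition~\ref{p: bound} applies to $\Aut(\cC)$ with $\mu=\max\{m_0,4k\log n_0\}$. It gives
\[
\log n_0\le s^{c_1}+s^2\bigl((a+4)\log s+\log(4s)+\log\log n_0\bigr).
\]
If $a$ is large enough, independently of $s\ge2$, this forces $\log n_0\le s^a=h$. Reversing the steps now proves (2).

We have also shown that $\cC$ is an $h$-core for $\cR$. So, by \eqref{e: room} and Proposition~\ref{p: stretch}, every dimension of $\cR$ of size at least $m_0$ has a unique stretching to each larger size. By Lemma~\ref{l: shrink}, the stretching has the same types of $k$-tuples as $\cR$. This proves (1).
\end{proof}

\end{document}
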